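\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\csp}{csp}
\DeclareMathOperator{\lk}{lk}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Splitting numbers of links and adequate diagrams]{Splitting numbers of links and adequate diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analog of Tait's conjecture for the splitting number: if a two-component diagram is $A$--adequate, and its number of $A$--circles is the sum of those of its components, then the splitting number is half the number of crossings between the components. This determines the splitting numbers of large families of links, including every cable of every alternating knot, and including slice links, for which all concordance bounds vanish.
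\end{abstract}

\maketitle

\section{Introduction}

Call a crossing of a link diagram {\it mixed} if its strands lie on different components. The {\it splitting number} $\spl(L)$ of a link $L\subset S^3$ is the smallest number of changes of mixed crossings, with isotopies allowed between them, that turn $L$ into a totally split link. Lower bounds have been obtained from Khovanov homology~\cite{batson-seed}, covering links and Alexander invariants~\cite{bfp, cfp}, Heegaard Floer homology~\cite{bg}, signatures~\cite{ccz}, and the four-genus of band sums~\cite{livingston}. As Livingston points out, the last of these is really a bound on the {\it concordance splitting number} $\csp(L)$, which is zero for every slice link.

Here we use a three-dimensional feature of the problem: during a splitting, each component keeps its knot type and not only its concordance class. Thus all of its Khovanov homology is preserved, and we can follow the classes of lowest homological degree. The resulting bound is sharp for a class of diagrams that can be recognized by counting circles.

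We first recall some terminology. A {\it state} $\sigma$ of a diagram $D$ is a choice of smoothing at each crossing, and $|\sigma|$ is the number of circles that result. A state is {\it adequate} if at each crossing the two arcs lie on different circles. The two smoothings are called $A$ and $B$; at a positive crossing, $A$ is the one that respects orientations. We write $s_A(D)$ for the number of circles in the all-$A$ state, and $D$ is {\it $A$--adequate} if that state is adequate. A diagram is {\it adequate} if both it and its mirror image are $A$--adequate. Reduced alternating diagrams are adequate, and adequate diagrams have minimal crossing number~\cite{lt, thistlethwaite}.

Let $m(D)$ be the number of mixed crossings of $D$, and let $D_i$ be the diagram of the $i$th component that remains when the others are erased.

\begin{theorem}\label{thm:main}
Let $D = D_1\cup D_2$ be an $A$--adequate diagram of a two-component link $L$, and suppose that $s_A(D) = s_A(D_1)+s_A(D_2)$. Then
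$$\spl(L) = \tfrac12\, m(D).$$
\end{theorem}

We call a diagram that satisfies these hypotheses {\it additive}. Applying the theorem to sublinks gives the following.

\begin{corollary}\label{cor:main}
Let $D$ be a diagram of a $k$--component link $L$. If for all $i<j$ either $D_i\cup D_j$ or its mirror image is additive, then $\spl(L) = \frac12 m(D)$.
\end{corollary}

Satellites provide many additive diagrams. For coprime $p\ge 1$ and $q$, let $K_{rp,rq}$ denote the cable link formed by $r$ parallel $(p,q)$--curves on the boundary of a neighborhood of $K$.

\begin{corollary}\label{cor:cable}
Let $K$ be a knot with an adequate diagram of writhe $w$, for instance any alternating knot, and let $c(K)$ be its crossing number. Then for all $p$, $q$ and $r$,
$$\spl(K_{rp,rq}) = \binom{r}{2}\Big(p^2c(K) + p\,|q-pw|\Big).$$
\end{corollary}

In particular, the least number of times that $K$ must pass through a parallel copy of itself in order to come free, minimized over framings, is exactly $c(K)$.

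\begin{example}
Let $D$ be the standard diagram of the pretzel link $P(2a,p_1,\ldots,p_k,2b,q_1,\ldots,q_l)$, where all entries are positive and the $p_i$ and $q_j$ are odd. After a possible reflection, the all-$A$ state has one circle between each pair of cyclically consecutive columns, so $s_A(D) = k+l+2$. The components have $k+1$ and $l+1$ circles. Thus $D$ is additive and the splitting number is $a+b$. The case $P(2,1,2)$ recovers the fact that the Whitehead link has splitting number 2.
\end{example}

\begin{example}
If $K$ is slice, then so is $K_{2,0}$. The bound of~\cite{livingston} is then zero for every choice of band, as is any other lower bound for $\csp$. If $K$ is also adequate, Corollary~\ref{cor:cable} gives $\spl(K_{2,0}) = c(K)+|w|$. For the stevedore knot $6_1$ the splitting number is 8.
\end{example}

\begin{example}\label{exp:whitehead}
Let $J$ be a nontrivial alternating knot, and let $K = J\mathbin{\#}\overline{J}$, where $\overline{J}$ is the reversed mirror image. Form $L$ by replacing each component of $K_{2,0}$ with its untwisted positive Whitehead double. Then $L$ is a slice boundary link, and each component is null-homotopic in the complement of the other. If self-crossing changes are allowed, as in~\cite{adams}, one change splits $L$ and two unlink it. We will see in Section~\ref{sec:sat} that $\spl(L) = 8c(J)$.
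\end{example}

Additivity is preserved when a self-crossing is extended to a twist region with an odd number of crossings. Each of these examples can therefore be varied, independently on the two components, without changing its splitting number.

The proof uses the deformation of the Khovanov complex due to Batson and Seed~\cite{batson-seed}. Their bound counts the pages of the associated spectral sequence. Ours uses the degree of a class that survives, in the manner of Rasmussen~\cite{rasmussen}. It is well known that an $A$--adequate diagram has a Khovanov class of lowest possible homological degree~\cite{khovanov}; see~\cite{tagami} for the extreme degrees of cables. The main point here is that this class survives the deformation when the diagram is additive.

Adequacy has been applied to the crossing numbers of satellites in~\cite{kl, km, lt, stoimenow}. Freedman and He~\cite{fh} bounded the number of crossings between two satellites of a knot in terms of its genus, and conjectured a bound in terms of its crossing number. Those results concern the crossings of a single diagram.

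Theorem~\ref{thm:main} does not apply to every alternating diagram, and for satellites we need a condition on the pattern. We do not know a comparable lower bound for the splitting number of a satellite with an arbitrary pattern. Arbitrary local knots can be allowed, however. This is proved in Section~\ref{sec:sums}.

\section{Proof of Theorem~\ref{thm:main}}

The upper bound holds for any diagram $D$ of any link. The link can be split by arranging that $D_i$ lies above $D_j$ whenever $i<j$, or by arranging the reverse. Each mixed crossing is changed in exactly one of these two procedures, so
\begin{equation}\label{eq:upper}
\spl(L)\le \tfrac12\, m(D).
\end{equation}
For the lower bound, fix an orientation of $L = L_1\cup L_2$, and let $c_-(D)$ denote the number of negative crossings of $D$.

\subsection{The deformed complex}
Let $V = \F_2[x]/(x^2)$, with comultiplication and counit
$$\Delta(1) = 1\otimes x + x\otimes 1,\qquad \Delta(x) = x\otimes x,\qquad \epsilon(1) = 0,\qquad \epsilon(x) = 1.$$
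To a state $\sigma$ we assign the tensor product $V(\sigma)$ of one copy of $V$ for each circle, and we set $C(D) = \bigoplus_\sigma V(\sigma)$. Changing the smoothing at a crossing either merges two circles or splits one. The corresponding {\it saddle map} is given by multiplication or by $\Delta$. Let $x_\sigma\in V(\sigma)$ be the element that labels every circle with $x$.

The Batson--Seed differential $d$ on $C(D)$ is the sum of the saddle maps from $A$ to $B$ at the self-crossings, and the saddle maps in {\it both} directions at the mixed crossings. It satisfies $d^2=0$~\cite[Section 2.2]{batson-seed}. If there are no mixed crossings, it is Khovanov's differential. Notice that $(C(D),d)$ does not depend on which strand is on top at a mixed crossing.

The homological degree of $V(\sigma)$ is
$$h = (\text{number of $B$--smoothings in }\sigma) - c_-(D).$$
Let $C^{\le j}(D)$ be the sum of the $V(\sigma)$ with $h\le j$. This subspace need not be a subcomplex.

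Batson and Seed prove that if two diagrams represent the same link, then their complexes are homotopy equivalent as $\ell$--graded, $q$--filtered complexes~\cite[Section 3]{batson-seed}. Here $q$ is the quantum degree and $\ell = h-q$. The equivalences, in both directions, preserve $\ell$ and do not increase $q$. Hence they carry $C^{\le j}$ into $C^{\le j}$ for every $j$, and the following is an invariant of the oriented link.

\begin{definition}
Let $\nu(L)$ be the least $j$ for which $C^{\le j}(D)$ contains a cycle that is not a boundary in $C(D)$.
\end{definition}

Such a $j$ exists. Indeed, after changes of mixed crossings and Reidemeister moves, the complex becomes the Khovanov complex of the split link $L_1\sqcup L_2$, whose homology is nonzero.

\subsection{Changing a crossing}

\begin{lemma}\label{lemma:change}
Suppose that in some splitting of $L$, exactly $n_-$ of the crossing changes are from negative to positive. Then
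$$2n_-\ge \nu(L_1\sqcup L_2)-\nu(L).$$
\end{lemma}

\begin{proof}
Let $D_+$ be obtained from $D_-$ by changing a negative mixed crossing to a positive one, and let $L_\pm$ be the corresponding links. Matching states that have the same picture identifies the two complexes. The names $A$ and $B$ are interchanged at the given crossing, and $c_-(D_+) = c_-(D_-)-1$. Thus, on passing from $D_-$ to $D_+$, the degree of a state rises by 2 if it had the $A$--smoothing there, and is unchanged otherwise. It follows that
$$\nu(L_-)\le \nu(L_+)\le \nu(L_-)+2.$$
So a change from negative to positive raises $\nu$ by at most 2, and a change from positive to negative does not raise it. The knot types of the components never change, so the splitting ends at $L_1\sqcup L_2$.
\end{proof}

\subsection{Counting the curves of a shadow}
A {\it shadow} $E$ is a finite collection of immersed closed curves in $S^2$ in general position. Let $r(E)$ be the number of curves. States and their adequacy are defined for shadows just as for diagrams.

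\begin{lemma}\label{lemma:count}
If $\sigma$ is an adequate state of a shadow $E$, then $r(E)\le|\sigma|$.
\end{lemma}

\begin{proof}
We may assume that $E$ is connected. Choose the crossings so that $\sigma$ is the all-$A$ state. K\'alm\'an~\cite{kalman} proves that every $A$--adequate diagram can be isotoped into a Legendrian front in which the circles of the all-$A$ state are the eyes of a ruling, with every crossing a switch. Each eye has one left cusp, so the front has exactly $|\sigma|$ left cusps. Every curve of a front has at least one left cusp.
\end{proof}

\subsection{Removing bigons}
A shadow $E$ is {\it two-colored} if its curves are simple and are colored red and blue, with curves of the same color disjoint. Define $C(E)$ and $d$ as above, treating all crossings as mixed.

\begin{lemma}\label{lemma:survive}
Let $\sigma$ be an adequate state of a two-colored shadow $E$. If $|\sigma| = r(E)$, then $x_\sigma$ is not in the image of $d$.
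\end{lemma}

\begin{proof}
We use induction on the number of crossings. If there are none, then $d=0$.

Otherwise there is a {\it bigon}: a disk bounded by one red arc and one blue arc, which occupies a single quadrant at each of its two corners. To find one, take a disk bounded by a red curve that has crossings, and take an outermost blue arc in it. Choose a bigon that is minimal under inclusion. A curve entering this bigon would have to enter and leave through the side of the opposite color, and so would cut off a smaller one. Two intersecting curves in its interior would also produce a smaller one. Thus its interior contains only curves without crossings. Each of these contributes just a tensor factor $V$, and can be moved elsewhere. So we may assume that the bigon is empty.

Let $U$ be a slightly larger disk, meeting $E$ in one red arc and one blue arc that cross twice. Let $E'$ be the two-colored shadow obtained by pulling these arcs apart. Then $r(E') = r(E)$.

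At each corner of the bigon, call a smoothing {\it closed} if it joins the two sides of the bigon to each other, and {\it open} otherwise. There are three types of state in $U$.
\begin{itemize}
\item If both smoothings are open, we see a pair of arcs $P$, one joining the red endpoints and one joining the blue endpoints. This is $E'\cap U$.
\item If exactly one is closed, we see the other crossingless pair of arcs, $Q$.
\item If both are closed, we see $Q$ together with a small circle $O$.
\end{itemize}
Let $S$ be the saddle map from $Q$ to $P$. Define $f\colon C(E)\to C(E')$ to be the identity on states of type $P$, zero on states of type $Q$, and $S\circ\epsilon$ on states of type $Q\sqcup O$, where $\epsilon$ is applied to $O$. This is the usual formula for the second Reidemeister move~\cite{barnatan}.

We claim that $fd = df$. The map $f$ is induced by cobordisms supported in $U$, so it commutes with the saddle maps outside $U$. It remains to see that $fd_U = 0$, where $d_U$ is the sum of the saddle maps at the two corners. On states of type $P$ or $Q\sqcup O$, the map $d_U$ lands in states of type $Q$, where $f$ vanishes. On a state of type $Q$, it is the sum of $S$ and the map $\Delta$ that splits off $O$. There
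$$fd_U = S + S\circ\epsilon\circ\Delta = S+S = 0.$$
This proves the claim. It now suffices to show that $f(x_\sigma) = x_{\sigma'}$ for an adequate state $\sigma'$ of $E'$ with $|\sigma'| = |\sigma|$.

If $\sigma$ has type $P$, then it is itself such a state of $E'$. It cannot have type $Q$, for then the two arcs at the open corner would be joined through the closed corner, contrary to adequacy. So suppose that $\sigma$ has type $Q\sqcup O$.

Assume first that the two arcs of $Q$ lie on the same circle of $\sigma$. Then $f$ deletes $O$ and splits that circle in two, giving a state $\sigma'$ with $|\sigma'| = |\sigma|$. Arcs outside $U$ that were on different circles remain on different circles, so $\sigma'$ is adequate. Since $\epsilon(x) = 1$ and $\Delta(x) = x\otimes x$, we have $f(x_\sigma) = x_{\sigma'}$, as required.

Finally, we show that the arcs of $Q$ cannot lie on different circles. Suppose that they do. Write $r = r(E) = |\sigma|$, and let $R$ be the disk complementary to $U$. The shadow $E$ meets $R$ in $r-2$ closed curves and two arcs. The state $\sigma$ meets $R$ in $r-3$ circles and two arcs. Double $R$ along its boundary. The result is a shadow on $S^2$ with $2(r-2)+2 = 2r-2$ curves, and a state of it with $2(r-3)+2 = 2r-4$ circles. Distinct components of $\sigma\cap R$ lie on distinct circles of the double, so the doubled state is adequate. This contradicts Lemma~\ref{lemma:count}.
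\end{proof}

\subsection{Counting the crossing changes}\label{sec:finish}
Let $D$ be additive, let $\sigma$ be its all-$A$ state, and set $z = x_\sigma$. By adequacy, every saddle map out of $V(\sigma)$ is a multiplication. Since $x^2=0$, the element $z$ is a cycle.

Form a shadow $E$ by making the $A$--smoothing at each self-crossing of $D$ and leaving the mixed crossings alone. Its curves are the all-$A$ circles of $D_1$, colored red, and those of $D_2$, colored blue. Thus $E$ is two-colored, $\sigma$ is an adequate state of $E$, and
$$r(E) = s_A(D_1)+s_A(D_2) = s_A(D) = |\sigma|.$$
The differential never changes $B$ to $A$ at a self-crossing. Hence the projection $C(D)\to C(E)$ that kills every state with a $B$--smoothed self-crossing commutes with $d$. By Lemma~\ref{lemma:survive}, $z$ is not a boundary. Therefore
$$\nu(L)\le h(z) = -c_-(D).$$

On the other hand, the whole complex of the disjoint union of $D_1$ and $D_2$ lies in degrees at least $-c_-(D_1)-c_-(D_2)$, so
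$$\nu(L_1\sqcup L_2)\ge -c_-(D_1)-c_-(D_2).$$

Let $m_+$ and $m_-$ be the numbers of positive and negative mixed crossings of $D$. Consider any splitting of $L$, with $n_+$ changes from positive to negative and $n_-$ from negative to positive. Lemma~\ref{lemma:change} gives
$$2n_-\ge c_-(D)-c_-(D_1)-c_-(D_2) = m_-.$$
Since $n_+-n_- = \lk(L_1,L_2) = (m_+-m_-)/2$, we also have $2n_+\ge m_+$. Thus $n_++n_-\ge\frac12 m(D)$. With~\eqref{eq:upper}, this proves Theorem~\ref{thm:main}.

A splitting of a $k$--component link splits each two-component sublink, and each crossing change affects only one such sublink. Hence
\begin{equation}\label{eq:pairs}
\spl(L)\ge\sum_{i<j}\spl(L_i\cup L_j).
\end{equation}
The splitting number is unchanged by reflection, so Corollary~\ref{cor:main} follows from~\eqref{eq:upper} and~\eqref{eq:pairs}.

\section{Satellites}\label{sec:sat}

\begin{definition}
An {\it $n$--strand pattern} is a tangle diagram $T$ in a rectangle, with $n$ endpoints on the top and $n$ on the bottom. It is {\it $A$--adequate} if its all-$A$ state consists of $n$ arcs running from top to bottom and some number $o(T)$ of circles, and at each crossing the two arcs lie on different components of that state.
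\end{definition}

Every positive braid is an $A$--adequate pattern with $o(T)=0$. The positive Whitehead clasp is an $A$--adequate two-strand pattern with $o(T) = 1$.

For a knot diagram $D$, let $D(T)$ be the diagram obtained by inserting $T$ into the $n$--strand blackboard parallel of $D$.

\begin{lemma}\label{lemma:parallel}
If $D$ and the $n$--strand pattern $T$ are $A$--adequate, then so is $D(T)$, and
$$s_A(D(T)) = n\,s_A(D)+o(T).$$
\end{lemma}

\begin{proof}
The $n$--strand parallel of $D$ is $A$--adequate, and its all-$A$ state consists of $n$ parallel copies of that of $D$~\cite{lt}. In particular, the $n$ strands into which $T$ is inserted lie on $n$ different circles. Inserting the all-$A$ state of $T$ preserves these circles and adds $o(T)$ others. Different components of the state of $T$ lie on different circles, so the resulting state is also adequate at the crossings of $T$.
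\end{proof}

\begin{theorem}\label{thm:sat}
Let $D$ be an $A$--adequate knot diagram with $c$ crossings, and let $L$ be the link with diagram $D(T)$.
\begin{enumerate}
\item Suppose that $T$ consists of $A$--adequate patterns $T_1,\ldots,T_k$ placed side by side, where $T_i$ has $n_i$ strands and closes to a knot. Then
$$\spl(L) = c\sum_{i<j}n_in_j.$$
\item Suppose that $T$ is a positive braid whose closure has components with $n_1,\ldots,n_k$ strands and linking numbers $l_{i,j}$. Then
$$\spl(L) = \sum_{i<j}(c\,n_in_j+l_{i,j}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases, erasing components from $T$ leaves an $A$--adequate pattern, and both the number of strands and the number $o$ are additive over components. By Lemma~\ref{lemma:parallel}, every two-component subdiagram of $D(T)$ is additive. Components $i$ and $j$ cross $2n_in_j$ times near each crossing of $D$. Inside $T$ they do not cross in the first case, and they cross $2l_{i,j}$ times in the second. Apply Corollary~\ref{cor:main}.
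\end{proof}

Any braid becomes positive after enough full twists are added. So the second part applies to every braid pattern, once the framing is sufficiently large.

\begin{proof}[Proof of Corollary~\ref{cor:cable}]
Let $D$ be the adequate diagram of $K$. It has $c(K)$ crossings~\cite{thistlethwaite}. Reflection changes the signs of $q$ and $w$, so we may assume that $q\ge pw$. The blackboard framing of $D$ is $w$. Hence $K_{rp,rq}$ has diagram $D(T)$, where $T$ is the standard positive braid on $rp$ strands whose closure is the $(rp,\,r(q-pw))$ torus link. That link has $r$ components, each with $p$ strands, and any two have linking number $p(q-pw)$. The formula follows from Theorem~\ref{thm:sat}(2).
\end{proof}

\begin{example}
In Example~\ref{exp:whitehead}, the connected sum of a reduced alternating diagram of $J$ with its mirror image is an adequate diagram of $K$. It has $2c(J)$ crossings and writhe zero. The link $L$ is obtained from it by inserting two positive Whitehead clasps side by side. By Theorem~\ref{thm:sat}(1), $\spl(L) = 2c(J)\cdot 2\cdot 2 = 8c(J)$.
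\end{example}

\section{Connected sums}\label{sec:sums}
The unknotting number is not additive under connected sum~\cite{bh}. For the splitting number, additivity depends on whether a local knot in a component can make a link easier to split. For the links considered here it cannot, even when the local knot has no $A$--adequate diagram.

\begin{theorem}\label{thm:local}
Let $L = L_1\cup L_2$ have an additive diagram, and let $L'$ be obtained by tying arbitrary local knots $J_1$ and $J_2$ in $L_1$ and $L_2$. Then $\spl(L') = \spl(L)$.
\end{theorem}

\begin{proof}
Let $D$ be the additive diagram. Form a diagram $D'$ of $L'$ by inserting a diagram of $J_i$ at a basepoint of $D_i$. Then $m(D') = m(D)$, so $\spl(L')\le\spl(L)$ by~\eqref{eq:upper} and Theorem~\ref{thm:main}.

Multiplication by $x$ at either basepoint makes $C(D)$ a complex of $V$--modules. In the same way, the Khovanov complex $C(J_i)$ is a bounded complex of finitely generated free $V$--modules. Directly from the definitions,
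$$C(D') = C(J_1)\otimes_V C(D)\otimes_V C(J_2).$$
Every element of $V$ outside $xV$ is a unit. Cancelling unit entries of the differential, we obtain a $V$--linear, degree-preserving homotopy equivalence from $C(J_i)$ to a complex $M_i$ of free $V$--modules with $d(M_i)\subset xM_i$. We may therefore compute $\nu$ with $M_i$ in place of $C(J_i)$. Since Khovanov homology is nonzero, $M_i\ne0$. Let $a_i$ be its lowest degree, and let $e_i$ be a basis element in that degree.

Let $z$ be the cycle of Section~\ref{sec:finish}. It is annihilated by $x$ at both basepoints, so $e_1\otimes z\otimes e_2$ is a cycle. Taking the coefficient of $e_i$ is a chain map $M_i\to V$, because $M_i$ vanishes in degree $a_i-1$. These two maps carry $e_1\otimes z\otimes e_2$ to $z$, which is not a boundary. Thus
$$\nu(L')\le -c_-(D)+a_1+a_2.$$
The same replacement in the complex of the split link shows that
$$\nu(L_1'\sqcup L_2')\ge -c_-(D_1)-c_-(D_2)+a_1+a_2.$$
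The difference is again at least $m_-$, and the linking number is unchanged. The count in Section~\ref{sec:finish} gives $\spl(L')\ge\frac12 m(D)$.
\end{proof}

\begin{corollary}
If $L$ and $L'$ have diagrams as in Corollary~\ref{cor:main}, then for any choice of components along which to form the connected sum,
$$\spl(L\mathbin{\#}L') = \spl(L)+\spl(L').$$
\end{corollary}

\begin{proof}
The two-component sublinks of $L$ and of $L'$ appear, possibly with a local knot added, as distinct sublinks of $L\mathbin{\#}L'$. So Theorem~\ref{thm:local} and~\eqref{eq:pairs} give the lower bound. The upper bound is~\eqref{eq:upper}, applied to the connected sum of the diagrams.
\end{proof}

\end{document}
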